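# MODULI OF BRANCHED DOUBLE COVERS IN GENUS 7 AND 8

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $C$ be a smooth complex projective curve of genus $g$. A double cover of $C$ branched at $2n>0$ points is given by a reduced divisor $x=x_1+\dots+x_{2n}$ and a line bundle $\eta$ with
$$\eta^{2}\cong\mathcal O_C(-x).$$
The triples $(C,x,\eta)$ have an irreducible moduli space $\mathcal R_{g,2n}$. If $2n>g$ then $x$ moves in its linear system while $C$ and $\eta$ stay fixed, so $\mathcal R_{g,2n}$ is uniruled. If $2n=g$ then $\mathcal R_{g,2n}$ is birational to a universal Picard variety, which is unirational for $g\le 9$, ([V]). The interesting range is therefore $2n<g$.

Lelli-Chiesa, Knutsen and Verra gave unirational parametrizations of several of the spaces $\mathcal R_{g,2}$, $\mathcal R_{g,4}$, $\mathcal R_{g,6}$ with $g\le6$, ([LKV]). Bud proved that $\mathcal R_{g,2}$ is uniruled for $3\le g\le 6$ and of general type for $g\ge16$, ([B]). For étale covers uniruledness is known up to genus 9, ([FV2], [FV3]). For branched covers with $2n<g$ it was, as far as we know, not established in any genus $g\geq 7$. We settle all the cases of genus 7 and the first case of genus 8.

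**(1.1) MAIN THEOREM** *$\mathcal R_{7,2n}$ is uniruled for every $n\ge1$, and $\mathcal R_{8,2}$ is uniruled. Moreover $\mathcal R_{8,4}$ is not of general type.*

The geometry takes place in genus 6. A general curve $C$ of this genus is a quadratic section of the quintic Del Pezzo surface $Y$. If $(C,x,\eta)$ has $2m\le 8$ branch points, then $\omega_C\otimes\eta$ has degree at least 6, so there is a divisor $Z\in|\omega_C\otimes\eta|$. The divisor
$$x+2Z$$
is bicanonical, hence it is cut on $C$ by a second quadratic section $C'$. The double cover extends along the pencil spanned by $C$ and $C'$. We study this pencil in section 2.

Glueing one or two pairs of branch points, we obtain curves in the boundary of the moduli spaces of genus 7 and 8. Their numerical characters are computed in section 3. They only fill a boundary stratum, but we show in section 4 that they meet every effective divisor non-negatively. The theorem then follows from the sign of their canonical degree.

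Both tools have precedents. Curves sweeping a boundary divisor were used to bound the Kodaira dimension by Chang and Ran, by Farkas and Verra, and by Agostini and Barros, ([CR], [FV2], [AB]). Pencils of mutually tangent curves were used by Farkas and Verra to move a theta characteristic, ([FV1]).

Our curves do not decide the next cases, which we leave open:

**(1.2) PROBLEM** *Are $\mathcal R_{8,4}$, $\mathcal R_{8,6}$ and $\mathcal R_{9,2}$ uniruled?*

## 2. Pencils of tangent curves on the quintic Del Pezzo surface.

In this section and in the next one we fix
$$m\in\{2,3,4\},\qquad \nu=10-m .$$

**(2.1) LEMMA** *Let $C$ be a smooth curve of genus 6, let $x$ be a general effective divisor of degree $2m$, and let $\eta^2\cong\mathcal O_C(-x)$. Then $|\omega_C\otimes\eta|$ contains a divisor $Z$ consisting of $\nu$ distinct points, none of which is in $x$.*

PROOF The pairs $(x,\eta)$ form a finite étale cover of the variety of reduced divisors of degree $2m$. In any component of this cover consider a dense open set on which $h=h^0(\omega_C\otimes\eta)$ is constant and
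$$h^0(\omega_C(-x))=\max\{0,\,6-2m\}.$$
By Riemann–Roch $h\ge5-m$. Since $2\le m\le4$, it follows that
$$h>h^0(\omega_C(-x)).\tag{2.2}$$
Over this open set the triples $(x,\eta,Z)$ with $Z\in|\omega_C\otimes\eta|$ form an irreducible variety $T$, and
$$\dim T=2m+h-1\ge m+4.$$

For a general point of $T$ write $x+2Z=\sum_{i=1}^r a_ip_i$, with distinct points $p_i$ and $a_i>0$. We claim that $h^0(\omega_C(-\sum p_i))=0$. Indeed the moving part $D$ of $Z$ is reduced and disjoint from $x$, so that $x+D\le\sum p_i$. If $\omega_C(-x-D)$ had a section, then $h^0(\omega_C(-x))\ge h^0(\mathcal O_C(D))=h$, against (2.2).

The claim says that the map
$$C^r\to \operatorname{Pic}^{20}(C),\qquad (q_1,\dots,q_r)\mapsto\mathcal O_C\Big(\sum a_iq_i\Big)$$
is submersive at $(p_1,\dots,p_r)$. Hence its fibre over $\omega_C^2$ has dimension $r-6$ at this point. The divisor $x+2Z$ determines $(x,\eta,Z)$ up to finitely many choices. Therefore $m+4\le r-6$, that is, $r\ge 2m+\nu$. This is the statement. $\square$

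Let $Y$ be the smooth quintic Del Pezzo surface and put
$$H=-K_Y,\qquad V=H^0(\mathcal O_Y(2H)).$$
Then $\dim V=16$ and $(2H)^2=20$. A smooth $C\in|2H|$ has genus 6 and $\mathcal O_C(H)\cong\omega_C$. A general curve of genus 6 is obtained in this way, (see [SB]). Since $Y$ is regular, the restriction
$$V\to H^0(\omega_C^2)\tag{2.3}$$
is surjective.

Consider the locally closed set
$$\Omega\subset V\times V$$
of pairs $(f,f')$ whose common zero scheme consists of $2m$ reduced points and of $\nu$ points $z_1,\dots,z_\nu$ of length two. It is invariant under the action of $GL(2)$. A point of length two is curvilinear. Hence the general member $C$ of the pencil $\langle f,f'\rangle$ is smooth, and for each $i$ exactly one member $a_if+b_if'$ is singular at $z_i$.

The line bundle $\omega_C^2(-\sum z_i)$ has degree $10+m$, so it is non special. By (2.3) we obtain:

(2.4) *The points $z_1,\dots,z_\nu$ impose independent conditions on $V$.*

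Next we write local equations for $\Omega$. For a pair close to $(f,f')$, restrict $a_if+b_if'$ to the zero curve of another fixed linear combination of the pair. In a local trivialization of $\mathcal O_Y(2H)$, this restriction has a unique critical point near $z_i$. The common zero remains double exactly when the critical value vanishes. At the original pair $a_if+b_if'$ has zero differential at $z_i$. So the derivative of the critical value in the direction $(\dot f,\dot f')$ is
$$a_i\dot f(z_i)+b_i\dot f'(z_i).\tag{2.5}$$
By (2.4) these $\nu$ linear forms are independent. Thus $\Omega$ is smooth of pure dimension $32-\nu$.

**(2.6) LEMMA** *Let $f\in V$ be non zero. Let $A$ be the reduced union of the multiple components of its zero divisor, and let $d=H\cdot A$. If the set*
$$\Omega_f=\{f'\in V:\ (f,f')\in\Omega\}$$
*is non empty, then $d\le4$ and $\dim\Omega_f\le16-\nu+2d$.*

PROOF Let $f'\in\Omega_f$. No common zero of $f$ and $f'$ has length greater than two. Hence the curve $f'=0$ meets $A$ transversally, and the $2d$ points of intersection are among the $z_i$. In particular $2d\le\nu\le8$.

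Now take $f'$ general in a component of $\Omega_f$, and let $\dot f'$ be tangent to this component with its reduced structure. If the curve $f=0$ is smooth at $z_i$, then $b_i\neq0$ and (2.5) gives $\dot f'(z_i)=0$. If $z_i$ is an isolated singular point of this curve, then by the generality of $f'$ every element of the component vanishes at $z_i$. So again $\dot f'(z_i)=0$. Thus $\dot f'$ vanishes at $\nu-2d$ of the points $z_i$, and we conclude by (2.4). $\square$

**(2.7) PROPOSITION** *Let $(f,f')$ be general in a component of $\Omega$. Then every singular member of the pencil $\langle f,f'\rangle$ is irreducible, with one ordinary node as its only singularity.*

PROOF Since $2H$ is very ample, the singular members of $|2H|$ form an irreducible hypersurface, and a general one has a single ordinary node. Such a curve is irreducible. Otherwise it would be $A_1+A_2$ with $A_1\cdot A_2=1$ and $A_i^2=2H\cdot A_i-1\ge1$. The Hodge index theorem would then give $A_1^2=A_2^2=1$, whereas $(A_1+A_2)^2=20$.

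Let $W\subset V\setminus\{0\}$ be the set of equations of the members which are neither smooth nor irreducible with a single node. We have just seen that $W$ has codimension at least two. Write $W=W_0\cup W_1\cup\cdots$ according to the value of the integer $d$ of lemma 2.6. We claim that
$$\operatorname{codim}_V W_d\ge 2d+2\qquad\text{for }0\le d\le4 .\tag{2.8}$$
This is known for $d=0$. For $d>0$ a member of $W_d$ has the form $2A+R$, with $H\cdot A=d$ and $H\cdot R=10-2d$. Only finitely many classes occur for $A$ and $R$.

Let $N$ be an effective divisor of degree $e=H\cdot N>0$. Restricting to a smooth elliptic curve in $|H|$ we find
$$h^0(N)\le e+h^0(N-H).$$
Hence $h^0(N)\le e$ if $e\le4$, while $h^0(N)\le7$ if $e=6$ and $h^0(N)\le11$ if $e=8$. For $d=1,2,3,4$ this gives respectively
$$\dim|A|+\dim|R|\ \le\ 10,\ 7,\ 5,\ 4 .$$
Since $\dim|2H|=15$, the codimension of $W_d$ is at least $5,\ 8,\ 10,\ 11$. This proves (2.8).

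By (2.8) and lemma 2.6, the pairs $(f,f')\in\Omega$ with $f\in W$ form a set of dimension at most $30-\nu$. It has codimension at least two in $\Omega$. If the general pencil of some component contained a member in $W$, this set would have codimension at most one, by $GL(2)$-invariance. $\square$

## 3. The pencil as a curve in the moduli space.

From now on we order the branch points. Let
$$\mathcal P_{g,n}$$
be the stack of admissible double covers of stable $2n$-pointed curves of genus $g$, branched at the marked points and at no other smooth point. It is a smooth, proper Deligne–Mumford stack with projective coarse space, ([ACV]). It is irreducible for $n\ge1$: moving one branch point along a loop changes the monodromy of the cover by the Poincaré dual of that loop, so all the square roots $\eta$ are reached.

We recall the local form of the forgetful map
$$p:\mathcal P_{g,n}\to\overline{\mathcal M}_{g,2n}.$$
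In suitable versal coordinates, it squares the parameter of each node over which the cover is ramified and preserves all the other coordinates. Let $\beta$ be the reduced divisor of covers having a ramified node. Then $\beta$ is the ramification divisor of $p$. Denote by $\lambda$, $\delta$ and $\psi=\sum\psi_i$ the pull-backs of the Hodge class, of the total boundary class and of the sum of the cotangent classes. The formula for the canonical class of the stack $\overline{\mathcal M}_{g,2n}$, ([ACG], chapter XIII), gives
$$K_{\mathcal P_{g,n}}=13\lambda+\psi-2\delta+\beta.\tag{3.1}$$

Glueing the last two branch points, and the two ramification points above them, defines a map
$$\iota:\mathcal P_{g-1,n+1}\to\mathcal P_{g,n}.\tag{3.2}$$
Its image is an irreducible component $\beta_0$ of $\beta$, which parametrizes covers ramified over a non separating node.

**(3.3) PROPOSITION** *There is an irreducible family of complete curves in $\mathcal P_{6,m}$, passing through a general point, with the following properties.*

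*(i) The base curves of the covers parametrized by a general member are all irreducible.*

*(ii) A positive rational multiple $\gamma$ of the class of a general member satisfies*
$$\lambda\cdot\gamma=6,\qquad\delta\cdot\gamma=47,\qquad\psi_i\cdot\gamma=1,\qquad\beta\cdot\gamma=10-m .$$

PROOF Let $(f,f')\in\Omega$ be such that the curve $C$ defined by $f$ is smooth. Then $f'$ cuts on $C$ a divisor $x+2Z$, and $\eta=\mathcal O_C(Z-H)$ satisfies $\eta^2\cong\mathcal O_C(-x)$. By lemma 2.1 and the surjectivity of (2.3), a general triple $(C,x,\eta)$ of genus 6 arises in this way. Hence, after ordering the points of $x$, some component of $\Omega$ dominates $\mathcal P_{6,m}$.

Take $(f,f')$ general in this component and consider
$$S=\{sf+tf'=0\}\subset Y\times\mathbf P^1 .$$
By proposition 2.7, $S\to\mathbf P^1$ is a family of irreducible nodal curves. The reduced base points give disjoint sections $X_1,\dots,X_{2m}$, which avoid the nodes. If $F$ is the class of a fibre, then $\omega_{S/\mathbf P^1}=\mathcal O_S(H+F)$. Its direct image is $H^0(\mathcal O_Y(H))\otimes\mathcal O_{\mathbf P^1}(1)$. So for this family
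$$\lambda=6,\qquad\psi_i=(H+F)\cdot X_i=1,\qquad\delta=12\lambda-(H+F)^2=72-25=47.\tag{3.4}$$

The surface $S$ is the blowing up of the base scheme of the pencil. It has one ordinary double point over each $z_i$, at the node of the member singular at $z_i$, and no other singularity. Let $S'$ be its minimal resolution. Over $z_i$ it contains a $(-2)$-curve $E_i$, lying in a fibre, and a section $Z_i$. On $S'$ we have
$$F\sim2H-\sum X_j-\sum(E_i+2Z_i),$$
that is,
$$\sum X_j+\sum E_i+F\ \sim\ 2\Big(H-\sum Z_i\Big).\tag{3.5}$$

Let $\Gamma\to\mathbf P^1$ be a double cover branched at two points with smooth fibres. After this base change $F$ becomes divisible by two. By (3.5), the pull-back of the smooth divisor $\sum X_j+\sum E_i$ is then the branch locus of a double cover of $S'\times_{\mathbf P^1}\Gamma$. On a smooth fibre this is the cover defined by $\eta=\mathcal O_C(Z-H)$.

The curves lying over the $E_i$ are $(-1)$-curves. Contracting them we obtain a family of admissible double covers of the fibres of $S\times_{\mathbf P^1}\Gamma$, hence a map $\Gamma\to\mathcal P_{6,m}$. Put $\gamma=\frac12[\Gamma]$. The first three numbers in (ii) are given by (3.4).

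The ramified nodes are exactly those at the singular points of $S$. At each of them the family has local equation $uv=t^2$ and its double cover has local equation $\tilde u\tilde v=t$. So each of the $\nu$ singular points contributes one to $\beta\cdot\gamma$. $\square$

Let $1\le j<m$. Applying (3.2) $j$ times to $\gamma$ we obtain a curve class
$$\gamma_j\ \text{ on }\ \mathcal P_{g,n},\qquad g=6+j,\quad n=m-j .$$

**(3.6) PROPOSITION** *One has*
$$\lambda\cdot\gamma_j=6,\qquad\beta_0\cdot\gamma_j=10-m-j,\qquad K_{\mathcal P_{g,n}}\cdot\gamma_j=2g+n-18 .$$

PROOF Glueing does not change the degree of $\lambda$, nor the cotangent lines at the remaining $2n$ sections. Hence $\lambda\cdot\gamma_j=6$ and $\psi\cdot\gamma_j=2n$.

The node obtained by glueing $X_a$ to $X_b$ contributes to $\delta$ the degree of the normal bundle of the corresponding branch of the boundary. This degree is $-(\psi_a+\psi_b)\cdot\gamma=-2$. The node is ramified, so its contribution to $\beta$ is half of this. Therefore
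$$\delta\cdot\gamma_j=47-2j,\qquad\beta\cdot\gamma_j=10-m-j .$$
All the base curves are irreducible, so $\beta_0\cdot\gamma_j=\beta\cdot\gamma_j$. Finally (3.1) gives
$$K_{\mathcal P_{g,n}}\cdot\gamma_j=78+2n-2(47-2j)+(10-m-j)=n+2j-6=2g+n-18.\quad\square$$

## 4. Proof of the main theorem.

Let $P_{g,n}$ be the coarse space of $\mathcal P_{g,n}$. It is normal, projective and $\mathbf Q$-factorial, and we identify rational divisor classes on the two. We call a curve class *nef* if it has non negative degree on every effective divisor. Such a class has non negative degree on every pseudoeffective class as well.

**(4.1) LEMMA** *The classes $\gamma_j$ are nef.*

PROOF The class $\gamma_0=\gamma$ is nef, because the curves of proposition 3.3 pass through a general point of the irreducible variety $P_{6,m}$. Assume that $\gamma_{j-1}$ is nef, and recall that $\gamma_j=\iota_*\gamma_{j-1}$. Write an effective divisor on $P_{g,n}$ as
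$$D=a\beta_0+D',$$
where $a\ge0$ and $D'$ is effective and does not contain $\beta_0$. The source of $\iota$ is irreducible and its image is $\beta_0$, so $\iota^*D'$ is effective. By proposition 3.6,
$$D\cdot\gamma_j=a(10-m-j)+\iota^*D'\cdot\gamma_{j-1}.$$
Both terms are non negative, since $j<m\le4$. $\square$

**(4.2) LEMMA** *If $P_{g,n}$ is not uniruled, then $K_{\mathcal P_{g,n}}$ is pseudoeffective. If $P_{g,n}$ is of general type, then $K_{\mathcal P_{g,n}}$ is big.*

PROOF Let $P'\to P_{g,n}$ be a resolution of singularities. A smooth projective variety which is not uniruled has pseudoeffective canonical class, ([BDPP]). So $K_{P'}$ is pseudoeffective in the first case, and it is big in the second. Both properties pass to its push-forward $K_{P_{g,n}}$. The difference $K_{\mathcal P_{g,n}}-K_{P_{g,n}}$ is the ramification divisor of the stack over its coarse space, which is effective. $\square$

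**(4.3) PROOF OF THE MAIN THEOREM** Proposition 3.6 gives the following values.

| space | $m$ | $j$ | $K\cdot\gamma_j$ |
|---|---|---|---|
| $\mathcal P_{7,1}$ | 2 | 1 | $-3$ |
| $\mathcal P_{7,2}$ | 3 | 1 | $-2$ |
| $\mathcal P_{7,3}$ | 4 | 1 | $-1$ |
| $\mathcal P_{8,1}$ | 3 | 2 | $-1$ |
| $\mathcal P_{8,2}$ | 4 | 2 | $0$ |

In the first four rows the canonical class is negative on a nef curve class, by lemma 4.1. Hence it is not pseudoeffective, and $P_{g,n}$ is uniruled by lemma 4.2.

Forgetting the order of the branch points gives a dominant, generically finite map $P_{g,n}\dashrightarrow\mathcal R_{g,2n}$. It follows that
$$\mathcal R_{7,2},\quad\mathcal R_{7,4},\quad\mathcal R_{7,6},\quad\mathcal R_{8,2}$$
are uniruled. For $g=7$ and $n\ge4$ we have $\dim|x|\ge2n-7\ge1$. Then a pencil in $|x|$, with $C$ and $\eta$ fixed, gives a rational curve through the point $(C,x,\eta)$. So $\mathcal R_{7,2n}$ is uniruled for every $n\ge1$.

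Finally assume that $\mathcal R_{8,4}$ is of general type. Then so is its generically finite cover $P_{8,2}$, and $K_{\mathcal P_{8,2}}$ is big by lemma 4.2. Hence $K_{\mathcal P_{8,2}}-\epsilon\lambda$ is pseudoeffective for small $\epsilon>0$. But its degree on the nef class $\gamma_2$ of the last row is $-6\epsilon$, a contradiction. $\square$

**(4.4) REMARK** The bound $m\le4$ is what makes $\omega_C\otimes\eta$ effective by Riemann–Roch. To reach $\mathcal R_{8,6}$ one would need $m=5$. The space $\mathcal R_{9,2}$ is reached with $m=4$ and $j=3$, but there $K\cdot\gamma_3=1$ and no conclusion follows.

## 5. References

[AB] D. Agostini, I. Barros, *Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$*, Forum Math. Sigma **9** (2021).

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer (2011).

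[ACV] D. Abramovich, A. Corti, A. Vistoli, *Twisted bundles and admissible covers*, Comm. Algebra **31** (2003).

[B] A. Bud, *The birational geometry of $\overline{\mathcal R}_{g,2}$ and Prym-canonical divisorial strata*, Selecta Math. **30** (2024).

[BDPP] S. Boucksom, J.-P. Demailly, M. Păun, T. Peternell, *The pseudo-effective cone of a compact Kähler manifold and varieties of negative Kodaira dimension*, J. Algebraic Geom. **22** (2013).

[CR] M.-C. Chang, Z. Ran, *On the slope and Kodaira dimension of $\overline M_g$ for small $g$*, J. Differential Geom. **34** (1991).

[FV1] G. Farkas, A. Verra, *The geometry of the moduli space of odd spin curves*, Ann. of Math. **180** (2014).

[FV2] G. Farkas, A. Verra, *Prym varieties and moduli of polarized Nikulin surfaces*, Adv. Math. **290** (2016).

[FV3] G. Farkas, A. Verra, *The uniruledness of the Prym moduli space of genus 9*, Adv. Math. (2024).

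[LKV] M. Lelli-Chiesa, A. L. Knutsen, A. Verra, *(Uni)rational parametrizations of $\mathcal R_{g,2}$, $\mathcal R_{g,4}$ and $\mathcal R_{g,6}$ in low genera*, preprint.

[SB] N. Shepherd-Barron, *Invariant theory for $S_5$ and the rationality of $M_6$*, Compositio Math. **70** (1989).

[V] A. Verra, *The unirationality of the moduli spaces of curves of genus 14 or lower*, Compositio Math. **141** (2005).
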